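# Continuously varying exponents at a defect plane in the three-dimensional O(∞) model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical spin O(N) model on the cubic lattice in the limit N → ∞, when the couplings are changed in finitely many layers. We prove the following results.

1. Along a reflection symmetric defect plane of any strength, the two-point function is comparable to $|x-y|^{-2+2\mu}$ for some $\mu\in(0,1)$. Its scaling limit exists and is the conformal defect predicted in the physics literature.
2. The exponent $\mu$ is a continuous and strictly increasing function of the couplings, and it takes every value in $(0,1)$.
3. Along the surface of a half lattice, the two-point function is comparable to $|x-y|^{-2}$, however strong the surface couplings are.

## 1. Introduction and statement of the main results

Consider spins $\sigma_x\in S^{N-1}$ on a finite set $\Lambda\subset\mathbb Z^3$, with law proportional to
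$$\exp\Big(N\beta\sum_{\{x,y\}\subset\Lambda}J_{xy}\,\sigma_x\cdot\sigma_y\Big)\prod_{x\in\Lambda} d\sigma_x,\qquad \beta:=(-\Delta_{\mathbb Z^3})^{-1}(0,0).$$
This $\beta$ is the critical inverse temperature of the homogeneous model at $N=\infty$ (see [St, AK]). The couplings are nearest neighbor. They equal $w_n>0$ inside the layer $\{x_3=n\}$ and $a_n>0$ between the layers $n$ and $n+1$. We fix $n_0\ge1$ and assume $w_n=a_n=1$ for $n\ge n_0$. We treat two geometries:

- the *defect problem* (D), on $X=\mathbb Z^3$, with $w_{-n}=w_n$ and $a_{-n-1}=a_n$;
- the *surface problem* (S), on $X=\mathbb Z^2\times\{0,1,2,\dots\}$.

The object of study is
$$G(x,y):=\beta\lim_{\Lambda\uparrow X}\lim_{N\to\infty}\mathbb E[\sigma_x\cdot\sigma_y].$$
It solves $(\lambda-J)G=\mathrm{Id}$ and $G(x,x)=\beta$, with one unknown multiplier $\lambda_n$ for each layer. This is an infinite nonlinear system, in contrast with the spherical model with a single constraint.

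For the continuum version of (S), Bray and Moore [BM] found the scale invariant solution, whose potential is the critical Hardy potential $-1/(4x_3^2)$. Numerical and inverse scattering studies followed in [DG, RD1, RD2]. At $N=\infty$, all surface couplings are expected to lead to this *ordinary* behavior, while for small $N$ a strong surface is expected to give logarithmic decay [Me].

For (D), Eisenriegler and Burkhardt [EB] predicted a line of fixed points. Krishnan and Metlitski [KM, Section 3] describe it, assuming conformal invariance, by the potentials $(\mu^2-\frac14)/x_3^2$ and the defect dimensions $1\mp\mu$. This is a three-dimensional counterpart of the defect line of the planar Ising model [Ba, MP]. We know of no proof that the lattice model approaches one of these fixed points, or even that it has an exponent. The difficulty is that the defect is marginal, so an arbitrarily slow drift of $\mu$ with the scale has to be excluded.

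Write $\langle n\rangle=1+|n|$, $\bar y=(y_1,y_2,-y_3)$, $r=1+|x-y|$ and
$$\Gamma_\alpha(x,y):=\frac1r\left(\frac{\langle x_3\rangle\langle y_3\rangle}{(r+\langle x_3\rangle)(r+\langle y_3\rangle)}\right)^{\alpha}.$$

**Theorem 1.1.** *For every choice of couplings in (D) there is $\mu=\mu(J)\in(0,1)$ such that*
$$G(x,y)\asymp\Gamma_{\frac12-\mu}(x,y)\quad(x,y\in\mathbb Z^3),\qquad G(x,y)-G(x,\bar y)\asymp\Gamma_{\frac12+\mu}(x,y)\quad(x_3,y_3\ge1).\tag{1.1}$$
*Moreover, for distinct $x,y\in\mathbb R^3$ with $x_3y_3\ne0$,*
$$\lim_{L\to\infty}L\,G(\lfloor Lx\rfloor,\lfloor Ly\rfloor)=\frac{e^{\mu\tau}+\operatorname{sgn}(x_3y_3)\,e^{-\mu\tau}}{8\pi\sqrt{|x_3y_3|}\,\sinh\tau},\tag{1.2}$$
*where $\tau\ge0$ and $2|x_3y_3|\cosh\tau=(x_1-y_1)^2+(x_2-y_2)^2+x_3^2+y_3^2$. At $y=\bar x$ the right side is defined by continuity.*

The kernel in (1.2) is the one in [KM, (3.6)–(3.9)].

**Theorem 1.2.** *The function $\mu(J)$ is continuous, and strictly increasing in each $w_n$ and each $a_n$. It equals $\frac12$ when there is no defect. With the other couplings fixed, $\mu\to1$ as $w_0\to\infty$ and $\mu\to0$ as $a_0\to0$.*

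Thus an arbitrarily small change of one coupling changes the exponent, and the whole open line of fixed points is attained.

**Theorem 1.3.** *For every choice of couplings in (S), $G(x,y)\asymp\Gamma_{1/2}(x,y)$.*

In particular $\eta_\parallel=1$ and $\eta_\perp=\frac12$, with no logarithmic corrections and no special transition. All three theorems concern $N=\infty$. For finite $N$ the line of fixed points is predicted to disappear [KM].

The proofs use the ground state representation, which turns the constraint $G(x,x)=\beta$ into a nonlocal equation for a weight $\rho$. This equation has a comparison principle, and the powers $|n|^s$, $|s|<1$, solve it approximately. Sums of powers are strict subsolutions and harmonic sums are strict supersolutions. These barriers exclude the drift. A sum rule keeps the growth exponent of $\rho$ away from $\pm1$.

Section 2 constructs $G$, and Section 3 shows that its potential is of Hardy size. Section 4 contains the sum rule and the proof of Theorem 1.3. The barriers are built in Section 5, and Theorems 1.1 and 1.2 are proved in Section 6. Two appendices contain the estimates for power weights and for Green functions.

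Constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, are locally uniform in the couplings.

## 2. Functional framework: the self-consistent operator

In the first three lemmas, $J$ is any symmetric matrix with nonnegative entries and zero diagonal. The following description of the limit goes back to Knops [Kn].

**Lemma 2.1.** *For finite $\Lambda$, the limit $G_\Lambda(x,y)=\beta\lim_N\mathbb E[\sigma_x\cdot\sigma_y]$ exists and is continuous in $J$. It is positive definite, $G_\Lambda(x,x)=\beta$, and $G_\Lambda^{-1}=\lambda-J$ with $\lambda$ diagonal. Moreover,*
$$0\le G_\Lambda(x,y)\le\beta,\qquad \beta\lambda_x=1+\sum_yJ_{xy}G_\Lambda(x,y).\tag{2.1}$$

*Proof.* For $N>|\Lambda|$, the Gram matrix $\Sigma$ of independent uniform unit vectors has density proportional to $(\det\Sigma)^{(N-|\Lambda|-1)/2}$ on the positive definite matrices with unit diagonal. By Laplace's method, under the Gibbs measure $\Sigma$ concentrates at the unique maximizer of the strictly concave function $\log\det\Sigma+\beta\operatorname{tr}J\Sigma$. The maximizer is continuous in $J$, and there $\Sigma^{-1}+\beta J$ is diagonal. A positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse, and (2.1) follows. ∎

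The next identity is classical and is checked by expanding the square. See [FLS] for its use with nonlocal Hardy operators.

**Lemma 2.2** (Ground state representation). *If $H=\lambda-J$, $h>0$ and $\phi$ has finite support, then*
$$(h\phi,Hh\phi)=\sum_{\{x,y\}}J_{xy}h_xh_y(\phi_x-\phi_y)^2+\sum_xh_x(Hh)_x\phi_x^2 .$$

We also need the analogue at $N=\infty$ of the Griffiths–Ginibre monotonicity [Gi].

**Lemma 2.3.** *The entries of $G_\Lambda$ and $\lambda$ are nondecreasing in $J$.*

*Proof.* Let $J\le J'$. By continuity we may assume $J$ irreducible. Fix $o\in\Lambda$ and put $h=G_\Lambda(\cdot,o)>0$. Since $\min\{(f,Hf):f_x=1\}=1/\beta$, Lemma 2.2 gives
$$\frac{h_x^2}{\beta}=\min_{\phi_x=1}\Big[\sum_{\{y,z\}}J_{yz}h_yh_z(\phi_y-\phi_z)^2+\beta\phi_o^2\Big].$$
The same holds for $J'$ and $h'$, with a minimizer $\phi'>0$. Suppose that $M=\max h/h'>1$, attained at $x$. Testing with $\phi'$ gives $h_x^2<M^2h_x'^2$, a contradiction. The claim for $\lambda$ follows from (2.1). ∎

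Hence $G_\Lambda$ and $\lambda$ increase to finite limits as $\Lambda\uparrow X$, and the limits have the symmetries of $J$. From now on $H=\lambda-J$ is the limiting operator. It satisfies $H\ge0$ and $HG=\mathrm{Id}$.

For $D\subset X$, let $G^D$ be the minimal Green function of $H$ in $D$. It is the increasing limit of $(H|_B)^{-1}$, extended by zero, over finite sets $B\uparrow D$. We do not yet know that $G=G^X$.

**Lemma 2.4.** *We have $G^D(x,x)\le\beta$, and $\psi(x):=(\beta-G^D(x,x))^{1/2}$ satisfies $H\psi\le0$ in $D$.*

*Proof.* For $B\subset\Lambda$, Lemma 2.3 gives $(H|_B)^{-1}\le(G_\Lambda^{-1}|_B)^{-1}\le G_\Lambda$ as quadratic forms. So $G-G^D$ is the Gram kernel of some vectors $\zeta_x$ in a Hilbert space. For $x\in D$ this kernel is annihilated by $H$, so $\lambda_x\zeta_x=\sum_yJ_{xy}\zeta_y$. Now take norms. ∎

The Fourier transform in $(x_1,x_2)$ turns $H$ into $T+Ew$, where $E=4-2\cos k_1-2\cos k_2$ and
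$$(Tu)_n=(\lambda_n-4w_n)u_n-a_nu_{n+1}-a_{n-1}u_{n-1},\qquad T\ge0 .$$
In (S) we put $a_{-1}=0$. Let $g(i,j)$ be the kernel of $(T+Ew)^{-1}$, and let $g_n=g(n,n)$. Let $\nu$ be the law of $E$ for uniform $k$. Its density on $[0,8]$ is bounded below, is smooth on $[0,4)$, and equals $1/(4\pi)$ at $0$. Define $\theta=\theta(E)\asymp\sqrt E$ by $2\cosh\theta=2+E$. Then
$$G^X(x,x)=\int g_{x_3}\,d\nu,\qquad \beta=\int\frac{d\nu}{2\sinh\theta}=\int\theta'(E)\,d\nu .\tag{2.2}$$
The first formula also holds for a union of layers $D$, with $T$ restricted accordingly.

## 3. Behavior of the solutions of the layer equation

For $n>n_0$ the operator $H$ acts as $-\Delta+V_n$, where $V_n:=\lambda_n-6$.

**Proposition 3.1.** *There is an absolute constant $C_0$ such that $|V_n|\le C_0(n-n_0)^{-2}$.*

*Proof.* For $t\ge0$, consider the model on $\mathbb Z^3$ with coupling $1$ on the edges contained in $\{x_3\ge0\}$ and $t$ on the others. Call its potential $V^t_n$, $n\ge1$. By Lemma 2.3, $V^0_{n-n_0}\le V_n\le V^t_{n-n_0}$ for large $t$.

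The potential $V^1$ is a constant, which is nonnegative since $H\ge0$. If it were positive, the bounded function $G$ would be the massive Green function, whose diagonal is less than $\beta$. So $V^1=0$.

By Lemma 2.3 and translation, $V^0_n$ is nonpositive and nondecreasing in $n$. Testing $T\ge0$ with $\sin(\pi j/(n+1))$, $1\le j\le n$, gives $V_n^0\ge-\pi^2/n^2$.

For $t>1$, in the same way, $V^t_n=m_n^2$ with $m_n\ge0$ nonincreasing, and $m_1^2\le1/\beta$ by (2.1). Let $\psi_n$ be as in Lemma 2.4 for $D=\{x_3\ge1\}$, and put $\vartheta=\theta(E+m_n^2)$. Comparison with the potential $m_n^2\mathbf 1_{j\le n}$ on $\mathbb Z$ gives
$$\psi_n^2\ge\int\Big(\frac1{2\sinh\theta}-\frac1{e^\vartheta-e^{-\theta}}\Big)d\nu\ge c\int_{E\le m_n^2}\frac{d\nu}\theta\ge cm_n .$$
Comparison with the constant potential $m_n^2$ and Dirichlet conditions at $n$ and $3n$ gives
$$\psi_{2n}^2\le\int\Big(\frac1{2\sinh\theta}-\frac{\tanh n\vartheta}{2\sinh\vartheta}\Big)d\nu\le C\Big(m_n+\frac1n\Big).$$
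Finally, $\psi_{j+1}+\psi_{j-1}-2\psi_j\ge m_j^2\psi_j$. Being bounded and convex, $\psi$ is nonincreasing, and two summations give $\psi_{2n}\ge\frac12n^2m_{3n}^2\psi_{3n}$.

These three inequalities show that $y_k=3^km_{3^k}$ satisfies $y_{k+1}^5\le C(y_k+1)$ with an absolute constant. So $y_k$ is bounded, and by monotonicity so is $nm_n$. ∎

By a *channel* we mean a nonnegative Jacobi matrix on a half line, with off-diagonal entries $-a_n$ and weights $w_n$, whose diagonal is $2+O(n^{-2})$. Problem (S) is one channel. Problem (D) splits into two.

- The *even* channel lives on $n\ge0$. Its row $n=0$, including the weight $w_0$, is divided by $2$.
- The *odd* channel is the restriction of $T$ to $n\ge1$.

For $i,j\ge0$ we have $g(i,\pm j)=\frac12\big(g^e(i,j)\pm g^o(i,j)\big)$.

In a channel, let $p_n=p_n(E)$ solve $(T+Ew)p=0$ and equal $1$ at the first site. It is positive because $T\ge0$. We use the standard formulas
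$$g(i,n)=p_ip_n\sum_{j\ge n}\frac1{a_jp_jp_{j+1}}\quad(i\le n),\qquad \partial_E\log\frac{p_{j+1}}{p_j}=\frac{\sum_{n\le j}w_np_n^2}{a_jp_jp_{j+1}} .\tag{3.1}$$
In particular $r_n:=p_{n+1}/p_n$ increases with $E$. The equation and positivity give $r_n\asymp1$ for $0\le E\le 8$.

**Lemma 3.2.** *In any channel, for $0<E\le8$ and $n\ge1$:*

1. $\log r_n(0)=O(1/n)$;
2. $\log r_n(E)=\theta+O(n^{-2}\theta^{-1})$;
3. $2\sinh\theta\;g_n=1+O((n\theta)^{-2})$ *if $n\theta\ge1$;*
4. $p_j(E)/p_L(E)\le Ce^{-L\theta/2}\,p_j(0)/p_L(0)$ *if $j\le L/2$.*

*Proof.* We may assume $n$ large. We have $r_j=2+E+V_j-1/r_{j-1}$. Let $2\cosh\vartheta=2+E+\sup_{j\ge n/2}|V_j|$. Iterating from $j\approx n/2$ gives
$$r_n\le\frac{\sinh(i+1)\vartheta}{\sinh i\vartheta}\le e^\vartheta\Big(1+\frac1i\Big),\qquad i\asymp n.$$
Iterating backwards from $2n$ gives the same bound for $1/r_n$. Hence $|\log r_n|\le C(\theta+1/n)$, also for $E=0$. This proves (1).

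The error $e_j=r_j-e^\theta$ satisfies $e_j=V_j+e_{j-1}/(e^\theta r_{j-1})$. Since $r_j\ge r_j(0)$, products of $1/r_j$ over subintervals of $[n/2,n]$ are bounded. Therefore
$$|e_n|\le Cn^{-2}\theta^{-1}+Ce^{-n\theta/2}(\theta+1/n)\le Cn^{-2}\theta^{-1},$$
which is (2).

If $n\theta\ge1$, then (2) gives
$$\frac{p_n^2}{p_{n+i}\,p_{n+i+1}}=e^{-(2i+1)\theta}\Big(1+O\Big(\frac{i+1}{n^2\theta}\Big)\Big),$$
and summing over $i\ge0$ proves (3). For (4) with $L\theta\ge1$, use $r\ge r(0)$ below $L/2$, and use (1) and (2) above $L/2$. For $L\theta<1$, the inequality $r\ge r(0)$ suffices. ∎

## 4. A sum rule. The surface problem

The next result is related in spirit to the trace formulae of [RD2]. It requires no knowledge of the asymptotic form of the potential. Put
$$B_L(E):=g_L\sum_{n<L}w_n\frac{p_n^2}{p_L^2}.$$

**Proposition 4.1.** *Suppose that a channel satisfies $\int g_n\,d\nu\le\beta+C/n$. Then, for $L>2n_0+2$,*
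$$\sum_{n<L}w_n\int g_n\,d\nu=\beta L-\frac1{4\pi}\log\frac{p_L(0)}{\sqrt L}+Y_L+O(1),\tag{4.1}$$
*where*
$$\int_{\theta<1/L}B_L\,d\nu\le Y_L\le\frac CL\sum_{n<L}w_n\frac{p_n(0)^2}{p_L(0)^2}.\tag{4.2}$$
*In particular, if $\int g_n\,d\nu\le\beta$ for all $n$, then $p_L(0)\ge c\sqrt L$.*

*Proof.* By (3.1), $\sum_{n<L}w_ng_n=\partial_E\log p_L+B_L$.

Let $\ell=\log p_L-L\theta$. Lemma 3.2(2) gives $|\ell|\le C/\theta$, which is integrable in $E$. Integrating by parts,
$$\int_0^2\ell'\,d\nu=-\frac1{4\pi}\log p_L(0)+O(1).$$
For $E\in[2,8]$ and large $n$, the recursion $r_n'=1+r_{n-1}'/r_{n-1}^2$ is a contraction, and $e^\theta$ satisfies the same recursion. Since $r_n=e^\theta+O(n^{-2})$, we get $r_n'=(e^\theta)'+O(n^{-2})$. So $\ell'=O(1)$ on $[2,8]$. By (2.2),
$$\int\partial_E\log p_L\,d\nu=\beta L-\frac1{4\pi}\log p_L(0)+O(1).$$

By Lemma 3.2(2) and (3), the part of $\int B_L\,d\nu$ with $\theta\ge1/L$ and $n>L/2$ equals
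$$\int_{\theta\ge1/L}\frac{e^{-\theta}}{4\sinh^2\theta}\big(1+O((L\theta)^{-2})\big)\,d\nu=\frac{\log L}{8\pi}+O(1).$$
Let $Y_L$ be the remaining part. This gives (4.1) and the lower bound in (4.2).

Lemma 3.2(3) also gives
$$\int_{\theta\ge1/L}g_L\,d\nu=\beta+O(1/L),\qquad\int_{\theta\ge1/L}e^{-L\theta}g_L\,d\nu\le C/L .\tag{4.3}$$
The hypothesis then yields $\int_{\theta<1/L}g_L\,d\nu\le C/L$. The upper bound in (4.2) follows from the monotonicity of $r_n$ in $E$ and Lemma 3.2(4). ∎

Take $D=X$ in Lemma 2.4, so that $\int g_n\,d\nu=\beta-\psi_n^2$. By (4.3), every channel of (S) and (D) satisfies the hypothesis of Proposition 4.1.

Let $h_n=p_n(0)$, in the even channel in the case (D). Define
$$\rho_n=h_n^2,\qquad\kappa_n=a_nh_nh_{n+1},\qquad A_L=\sum_{0\le n<L}\frac1{\kappa_n},\qquad S_L=\sum_{0\le n<L}w_n\rho_n ,$$
where $S_L$ uses the weights of the channel. Summing the inequality $h\,T\psi\le0$ shows that
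$$\psi_n/h_n\ \text{ is nondecreasing for } n\ge0.\tag{4.4}$$

*Proof of Theorem 1.3.* Proposition 4.1 gives $h_L\ge c\sqrt L$. Since $\psi$ is bounded, (4.4) forces $\psi=0$. Hence $\log(h_L/\sqrt L)=4\pi Y_L+O(1)$.

Suppose that $h_n/\langle n\rangle^{1/2}$ attains its maximum over $[0,L]$ at $L$. Then $Y_L\le C$ by (4.2), so this maximum is bounded independently of $L$. Thus $h_n\asymp\langle n\rangle^{1/2}$.

The kernel $G-G^X$ is positive semidefinite with zero diagonal, so $G=G^X$. Lemma B.1 completes the proof. ∎

In (D) the sum rule gives a first bound on the growth of $\rho$.

**Proposition 4.2.** *In (D) we have $G=G^X$. There is $\eta>0$, locally uniform in $J$, such that*
$$b:=\limsup_{n\to\infty}\frac{\log\rho_n}{\log n}\in[-1+\eta,\,1-\eta].$$

*Proof.* In the odd channel $p_n(0)=a_0h_nA_n$. Adding the two sum rules,
$$\frac1{4\pi}\log\frac{\rho_LA_L}L=Y_L^e+Y_L^o+2\sum_{0\le n<L}w_n\psi_n^2+O(1).\tag{4.5}$$

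*Step 1: the lower bound.* In the even channel, $\phi=p/h$ is nondecreasing and satisfies
$$\kappa_j(\phi_{j+1}-\phi_j)=E\sum_{n\le j}w_n\rho_n\phi_n .$$
Hence $\phi_j\le\exp(ES_jA_j)$, and
$$B_L^e\ge S_L\sum_{j\ge L}\kappa_j^{-1}\exp(-2ES_{j+1}A_{j+1}).$$
We have $S_jA_j\ge cj^2$ by Cauchy–Schwarz. Also $S_{j+1}\asymp S_j$ and $q_j:=\log(A_{j+1}/A_j)\asymp1/(\rho_jA_j)$. Integrating over $E<L^{-2}$,
$$Y_L^e\ge c\sum_{j\ge L}\frac{S_L}{S_j}\,q_j .$$
If $q_L\ge1/L$, the left side of (4.5) is bounded above, and so is $Y^e_L$. In that case the sum of $q_j$ over those $j\ge L$ with $S_j\le2S_L$ is at most $C$.

Split $(2n_0+2,M)$ into at most $C+\log_2S_M$ intervals, on each of which $S_j$ varies by a factor at most $2$. In each interval, the terms from the first index with $q_j\ge1/j$ onwards have sum at most $C$. Therefore
$$\log A_M\le\log M+C\log S_M+C.$$
Since $S_MA_M\ge cM^2$, we obtain $S_M\ge cM^\eta$. So $b\ge-1+\eta$.

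*Step 2: minimality.* By (4.3), $\psi_n^2\le C/n$. If $\psi\ne0$, then (4.4) gives $\rho_n=O(1/n)$, which contradicts Step 1. So $\psi=0$ and $G=G^X$.

*Step 3: the upper bound.* Suppose that $\rho_n/\langle n\rangle^{1-\eta}$ attains its maximum over $[0,L]$ at $L$. Then $Y^e_L,Y^o_L\le C$ by (4.2), and (4.5) gives $\rho_LA_L\le CL$. On the other hand,
$$\rho_LA_L\ge c\sum_{n<L}\big(\langle L\rangle/\langle n\rangle\big)^{1-\eta}\ge cL\,\frac{1-L^{-\eta}}\eta .$$
These constants do not depend on $\eta$. For small $\eta$ there are thus only finitely many such $L$, and $b\le1-\eta$. ∎

## 5. Comparison and barriers for a weighted problem

From now on we consider (D). A *weight* is a positive even sequence $\rho$ on $\mathbb Z$ with $\rho_{j+1}\asymp\rho_j$. Let $T^\rho$ be the Jacobi matrix with off-diagonal entries $-a_j$ such that $T^\rho\sqrt\rho=0$. For $L\le\infty$, let $g^{\rho,L}$ be the inverse of $T^\rho+Ew$ on $\{|j|<L\}$, and set
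$$\mathcal M_L[\rho](n):=\int g_n^{\rho,L}\,d\nu .$$
We omit $L$ when $L=\infty$. These quantities do not change if $\rho$ is multiplied by a constant. By Proposition 4.2, the weight of the model solves
$$\mathcal M[\rho](n)=\beta\quad\text{for all }n.\tag{5.1}$$

Let $\kappa_j=a_j\sqrt{\rho_j\rho_{j+1}}$. By Lemma 2.2, $g_n^{\rho,L}/\rho_n$ is an effective resistance. Dirichlet's principle [LP, Chapter 2] reads
$$\frac{\rho_n}{g_n^{\rho,L}}=\min Q^\rho(\phi),\qquad Q^\rho(\phi)=\sum_j\kappa_j(\phi_{j+1}-\phi_j)^2+E\sum_jw_j\rho_j\phi_j^2,\tag{5.2}$$
where $\phi_n=1$ and $\phi_j=0$ for $|j|\ge L$. For finite $L$, Thomson's principle reads
$$\frac{g_n^{\rho,L}}{\rho_n}=\min W^\rho(u,v),\qquad W^\rho(u,v)=\sum_{j=-L}^{L-1}\frac{u_j^2}{\kappa_j}+\sum_{|j|<L}\frac{v_j^2}{Ew_j\rho_j},\tag{5.3}$$
where $u_j-u_{j-1}+v_j=\delta_{jn}$ for $|j|<L$. The minimizers satisfy
$$\phi_j=\sqrt{\frac{\rho_n}{\rho_j}}\,\frac{g^{\rho,L}(j,n)}{g^{\rho,L}_n},\qquad v_j=Ew_j\sqrt{\frac{\rho_j}{\rho_n}}\,g^{\rho,L}(j,n).\tag{5.4}$$

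**Lemma 5.1** (Comparison principle). *Let $J\le J'$, $\rho\le\rho'$ on $[-L,L]$, and $\rho_n=\rho_n'$ for some $|n|<L$. Then $\mathcal M[\rho](n)\ge\mathcal M'_L[\rho'](n)$, where $\mathcal M'$ refers to $J'$. The inequality is strict if $L=\infty$, the right side is finite and $(J,\rho)\ne(J',\rho')$.*

*Proof.* Use the primed minimizer as a test function in (5.2). For $L=\infty$ it is positive and strictly monotone on each side of $n$, so every coefficient of the form contributes. ∎

Let $\omega^s_n=\langle n\rangle^s$, and write $g^{s,L}$ for the corresponding kernels. Lemma 3.2 applies to $T^{\omega^s}$. The next result is proved in Appendix A.

**Proposition 5.2.** *For $s$ in a compact subset of $(-1,1)$ there are uniform constants $C,\gamma>0$ such that*
$$g_n^s\le C\langle n\rangle^s\theta^{s-1}\qquad(n\ge0,\ n\theta\le1),\tag{5.5}$$
*and, for $1\le n\le L/2$ and $|j|<L$,*
$$0\le g^s(j,n)-g^{s,L}(j,n)\le C\frac{\sqrt{\omega_j^s\omega_n^s}}{\omega_L^s}\,e^{-L\theta/2}g_L^s,\tag{5.6}$$
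$$\big|\mathcal M_L[\omega^s](n)-\beta\big|\le\frac Cn\big(n^{-\gamma}+(n/L)^\gamma\big).\tag{5.7}$$
*In (5.7), $L=\infty$ is allowed.*

The barriers come from a quantitative form of the classical concavity of effective conductance and resistance [SH].

**Proposition 5.3.** *Let $\mathcal I\subset(-1,1)$ be a compact interval. There are $\epsilon>0$ and $R$ such that, for $s\in\mathcal I$, the weights*
$$\underline\rho^{\,s}_n=\langle n\rangle^s\big(1+\langle n\rangle^{-\epsilon}\big),\qquad\overline\rho^{\,s,L}_n=\frac{\langle n\rangle^s}{1+\langle n\rangle^{-\epsilon}+(\langle n\rangle/L)^\epsilon}$$
*satisfy*
$$\mathcal M[\underline\rho^{\,s}](n)<\beta\quad(n\ge R),\qquad \mathcal M_L[\overline\rho^{\,s,L}](n)>\beta\quad(R\le n\le L/R).$$

*Proof.* Take a compact interval $\mathcal I'\subset(-1,1)$ containing $\mathcal I$ in its interior, and let $\gamma$ correspond to $\mathcal I'$. Fix $0<\epsilon<\gamma$ with $\mathcal I+[-\epsilon,\epsilon]\subset\mathcal I'$.

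*Step 1: different powers have different minimizers.* For a parameter $\xi\ge2$ and large $n$, consider the energies with $\xi\le n\theta\le2\xi$ and the sites with $1\le(j-n)\theta\le2$. By (3.1) and Lemma 3.2, uniformly in $s\in\mathcal I'$,
$$2\sinh\theta\;g^s(j,n)=e^{-(j-n)\theta}\big(1+O(\xi^{-2})\big),\qquad2\sinh\theta\;g_n^s=1+O(\xi^{-2}).$$
On the other hand, $(\langle j\rangle/\langle n\rangle)^{\epsilon/2}\ge1+c\epsilon/\xi$. Fix $\xi$ so large that this gain dominates the errors. Then the minimizers (5.4) of two powers whose exponents differ by $\epsilon$ satisfy
$$|\phi_j-\phi_j'|\ge c,\qquad|v_j-v_j'|\ge c/n .\tag{5.8}$$
This remains true for finite $L$ when $L/n$ is large, since the right side of (5.6) is then at most $Cn(L/n)e^{-L/n}$. There are $\asymp n$ such sites. The energies considered have $\nu$-measure $\asymp n^{-2}$, and for them $E\asymp n^{-2}$ and $g^s_n\asymp n$.

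*Step 2: sums.* Let $\rho=\sum_i\rho^i$ and $t_i=\rho^i_n/\rho_n$. By Cauchy–Schwarz, $Q^\rho\ge\sum_iQ^{\rho^i}$. Let $\phi$ and $\phi^i$ be the minimizers in (5.2). Then
$$\frac1{g_n^\rho}\ge\sum_it_i\Big(\frac1{g_n^{\rho^i}}+\frac{Q^{\rho^i}(\phi-\phi^i)}{\rho_n^i}\Big).$$
Since a harmonic mean is at most the arithmetic mean, $g_n^\rho\le\sum_it_ig_n^{\rho^i}$ for every $E$. So
$$\mathcal M[\rho](n)\le\sum_it_i\,\mathcal M[\rho^i](n).\tag{5.9}$$

For $\underline\rho^{\,s}=\omega^s+\omega^{s-\epsilon}$ we have $t_1\asymp1$ and $t_2\asymp n^{-\epsilon}$. At the energies of Step 1, the remainder terms add up to at least $ct_2E\sum_j(\phi_j^1-\phi_j^2)^2\ge ct_2/n$, the sum being over the sites of Step 1. So there $g_n^\rho\le\sum_it_ig_n^{\rho^i}-ct_2n$. Integrating and using (5.7),
$$\mathcal M[\underline\rho^{\,s}](n)\le\beta+Cn^{-1-\gamma}-cn^{-1-\epsilon}.$$

*Step 3: harmonic sums.* The weight $\rho=\overline\rho^{\,s,L}$ satisfies $1/\rho=\sum_i1/\rho^i$, with $\rho^1=\omega^s$, $\rho^2=\omega^{s+\epsilon}$ and $\rho^3=L^\epsilon\omega^{s-\epsilon}$. Put $t_i=\rho_n/\rho^i_n$. Then $\sum_i t_i=1$, $t_1\asymp1$, $t_2\asymp n^{-\epsilon}$ and $t_3\asymp(n/L)^\epsilon$.

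By Cauchy–Schwarz, $W^\rho\ge\sum_iW^{\rho^i}$. Expanding each $W^{\rho^i}$ about its minimizer,
$$g_n^{\rho,L}\ge\sum_it_i\Big(g_n^{\rho^i,L}+\rho_n^i\,W^{\rho^i}(u-u^i,v-v^i)\Big).$$
Apply (5.8) to the pairs $(1,2)$ and $(1,3)$. At the energies of Step 1, the remainder terms add up to at least $c(t_2+t_3)n$. By (5.7),
$$n\big(\mathcal M_L[\overline\rho^{\,s,L}](n)-\beta\big)\ge c\big(n^{-\epsilon}+(n/L)^\epsilon\big)-C\big(n^{-\gamma}+(n/L)^\gamma\big).$$
Since $\epsilon<\gamma$, both claims hold for large $R$. ∎

**Corollary 5.4.** *Let $R$ be given by Proposition 5.3 for $J$ and $\mathcal I$. Let $\rho$ be the weight of the model with couplings $J'$, and let $s\in\mathcal I$.*

1. *If $J'\le J$ and $\liminf\rho_n/n^s=0$, then $\rho_n\le C\langle n\rangle^s\max_{0\le j\le R}\rho_j$.*
2. *If $J'\ge J$ and $\rho_n/n^s\to\infty$, then $\rho_n\ge c\langle n\rangle^s\min_{0\le j\le R}\rho_j$.*

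*The constants do not depend on $s$ or $J'$.*

*Proof.* By (5.1), Lemma 5.1 and Proposition 5.3, the maximum of $\rho/\overline\rho^{\,s,L}$ over $[0,L]$ is not attained in $[R,L/R]$. Let $L\to\infty$ with $\rho_L/L^s\to0$. By Lemma 3.2(1), the ratio tends to zero uniformly on $[L/R,L]$. So the maximum is attained in $[0,R]$, and (1) follows.

Similarly, in (2) the ratio $\rho/\underline\rho^{\,s}$ has a minimum, and it must be attained in $[0,R]$. ∎

## 6. The defect problem: dependence on the couplings

### 6.1. The exact power law

Let $b$ and $\eta$ be as in Proposition 4.2, and take $\mathcal I=[-1+\eta/2,1-\eta/2]$. Suppose that $\liminf\log\rho_n/\log n<b$. Then Corollary 5.4(1) applies with some $s<b$ and gives $b\le s$, a contradiction. So $\log\rho_n/\log n\to b$.

Now let $s\downarrow b$ in (1) and $s\uparrow b$ in (2). We obtain
$$\rho_n\asymp\langle n\rangle^b,\quad\text{locally uniformly in }J.\tag{6.1}$$

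Define $\mu:=(1-b)/2\in(0,1)$. Then $h_n\asymp\langle n\rangle^{1/2-\mu}$ and $h_nA_n\asymp n^{1/2+\mu}$ for $n\ge1$. We have $G=G^X$, and by reflection $G(x,y)-G(x,\bar y)=G^{\{x_3\ge1\}}(x,y)$ for $x_3,y_3\ge1$. So Lemma B.1 proves (1.1).

By (5.2), (5.5) and (6.1), we also have
$$g_n\le C\langle n\rangle^b\theta^{b-1}\qquad(n\theta\le1).\tag{6.2}$$

### 6.2. The scaling limit

By Lemma 3.2(1), every sequence $L\to\infty$ has a subsequence along which $\rho_{\lfloor Lz\rfloor}/\rho_L\to\varrho(z)$ locally uniformly on $(0,\infty)$. By (6.1), $\varrho(z)\asymp z^b$. Since $|b|<1$,
$$\frac{\rho_LA_{\lfloor Lz\rfloor}}L\to\int_0^z\frac1\varrho,\qquad\frac{S_{\lfloor Lz\rfloor}}{L\rho_L}\to\int_0^z\varrho$$
locally uniformly on $[0,\infty)$. In the two channels, $\phi=p/h$ solves the Volterra equation
$$\phi_n=\phi_n^0+E\sum_{j<n}(A_n-A_j)w_j\rho_j\phi_j,\qquad\phi^0=1\ \text{ or }\ \phi^0=a_0A.$$

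Let $L^2E\to k^2>0$. The rescaled Volterra series converge, and Lemma 3.2(2) controls the tail of the sum in (3.1). Hence
$$L^{-1}g(\lfloor Lz\rfloor,\lfloor Lz'\rfloor)\to g^\varrho(z,z';k)\qquad(z,z'\ne0).\tag{6.3}$$
Here $\varrho$ is extended evenly, and $g^\varrho(z,z';k)/\sqrt{\varrho(z)\varrho(z')}$ is the Green function of the form $\int_{\mathbb R}\varrho\,(\Phi'^2+k^2\Phi^2)$.

Lemma 3.2(3) and (6.2) allow dominated convergence in the identity $L\int(g_n-\frac1{2\sinh\theta})\,d\nu=0$. This gives
$$\int_0^\infty\big(2k\,g^\varrho(z,z;k)-1\big)\,dk=0\qquad(z>0).\tag{6.4}$$
Equation (6.4) is invariant under dilations of $\varrho$ and under multiplication of $\varrho$ by constants. It obeys the strict comparison principle, by the proof of Lemma 5.1.

Fix $t>0$ and choose the sequence $L$ so that $\rho_{\lfloor tL\rfloor}/\rho_L$ tends to its upper limit $M$. Then $\varrho(tz)\le M\varrho(z)$, with equality at $z=1$. By comparison, equality holds everywhere, and $\varrho\asymp z^b$ forces $M=t^b$. The same argument applies to the lower limit. So $\varrho(z)=|z|^b$ along every sequence.

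For this weight and $|z|\le|z'|$, in terms of modified Bessel functions,
$$g^\varrho(z,z';k)=\tfrac12\sqrt{|zz'|}\,\big(I_{-\mu}(k|z|)+\operatorname{sgn}(zz')\,I_\mu(k|z|)\big)K_\mu(k|z'|).\tag{6.5}$$
By Cauchy–Schwarz, (6.2) and Lemma 3.2(3), the left side of (6.3) is at most $C(1+k^{-2\mu})$ for fixed $z,z'$. This bound is locally integrable in $\mathbb R^2$. So $LG$ converges, as a distribution in the horizontal variable, to the inverse Fourier transform of (6.5).

Away from the plane and the diagonal, $LG$ is locally bounded by (1.1), and $\Delta G=VG$ with $V=O(L^{-2})$. The interior gradient estimate for the lattice Laplacian gives equicontinuity, so the convergence is locally uniform there.

Finally, for $|\alpha|<1$ and $0<z<z'$ (see [GR, 6.578.11]),
$$\int_{\mathbb R^2}e^{ik\cdot\zeta}I_\alpha(|k|z)K_\alpha(|k|z')\frac{dk}{(2\pi)^2}=\frac{e^{-\alpha\tau}}{4\pi zz'\sinh\tau},\qquad\cosh\tau=\frac{|\zeta|^2+z^2+z'^2}{2zz'} .$$
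Taking $\alpha=\pm\mu$ gives (1.2), the case $|x_3|=|y_3|$ following by continuity. Theorem 1.1 is proved. ∎

### 6.3. Proof of Theorem 1.2

Without defect we have $V=0$ and $\rho=1$, so $\mu=\frac12$.

*Strict monotonicity.* Let $J\le J'$ and $J\ne J'$, and suppose that $b'\ge b$. By (6.1), $m:=\inf\rho'/\rho>0$. By Lemma 5.1 this infimum is not attained. So there is $t>0$ such that $\rho'>m\rho+t\underline\rho^{\,s}$ on $[0,R]$ for all $s\in\mathcal I$.

Take $0<m_1<m$ and $s<b$ in $\mathcal I$, and put $\tilde\rho=m_1\rho+t\underline\rho^{\,s}$. By (5.9), $\mathcal M[\tilde\rho](n)<\beta$ for $n\ge R$. Moreover $\rho'/\tilde\rho>1$ on $[0,R]$, and $\liminf\rho'_n/\tilde\rho_n>1$. If $\rho'/\tilde\rho\le1$ somewhere, this ratio has a minimum at some $n>R$, which contradicts Lemma 5.1.

So $\rho'>\tilde\rho$. Letting $m_1\uparrow m$ and $s\uparrow b$ gives
$$\rho'\ge m\rho+t\underline\rho^{\,b}\ge(m+ct)\rho .$$
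This contradicts the definition of $m$. Hence $b'<b$, that is, $\mu'>\mu$.

*Continuity.* Let $J^i\to J$. By (6.1), along a subsequence $b^i\to b^*$ and $\rho^i\to\rho^*$ pointwise, with $\rho^*\asymp\omega^{b^*}$. The Jacobi matrices are uniformly bounded and converge strongly, so $g_n$ converges for each $E>0$. By (6.2) and dominated convergence, $\mathcal M[\rho^*]=\beta$ for the couplings $J$.

If $b^*\ne b$, then $\rho^*/\rho$ is nonconstant and has a global maximum or minimum. This contradicts Lemma 5.1.

*The limit $w_0\to\infty$.* Suppose that $b$ stays above some $s\in(-1,1)$. Apply Corollary 5.4(2), with $J$ equal to the initial couplings. For $j\ge1$, the multiplier $\lambda_j$ is bounded independently of $w_0$ by (2.1), and $\lambda_jh_j\ge a_{j-1}h_{j-1}$. Hence $\rho_0=1$ and $\rho_n\ge c\langle n\rangle^s$, uniformly in $w_0$. By (5.2) and (5.5),
$$\beta=\int g_0\,d\nu\le\int\min\Big(C\theta^{s-1},\frac1{Ew_0}\Big)d\nu\longrightarrow0,$$
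which is absurd. So $b\to-1$.

*The limit $a_0\to0$.* Suppose that $b$ stays below some $s\in(-1,1)$. We have
$$\beta=\int g_0\,d\nu\ge\int\frac{d\nu}{\lambda_0-4w_0+Ew_0},\qquad\int\frac{d\nu}E=\infty .$$
So $\lambda_0-4w_0\ge c$, and $h_0/h_1=2a_0/(\lambda_0-4w_0)\to0$. The ratios $h_j/h_1$, $1\le j\le R$, stay bounded. Corollary 5.4(1) then gives $h_n/h_1\le Cn^{s/2}$, uniformly in $a_0$.

By Lemma 2.3 each $\lambda_n$ converges. By Proposition 3.1 the odd channels converge to a channel, whose solution at zero energy is $p_n(0)=\lim h_n/h_1$. Since $g^o_n\le g_n$, Fatou's lemma gives $\int g_n\,d\nu\le\beta$ in the limiting channel. Proposition 4.1 yields $p_n(0)\ge c\sqrt n$, a contradiction. So $b\to1$. ∎

## Appendix A. Power weights

*Proof of Proposition 5.2.* Let $\rho=\omega^s$, $\gamma_0=\frac12(1-\max|s|)$ and $k=\sqrt E$. Define points $z_j=-z_{-j}$ by $\int_{z_j}^{z_{j+1}}|z|^{-s}dz=1/\kappa_j$. For $j\ge1$,
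$$z_j=j\big(1+O(j^{-\gamma_0})\big),\qquad z_{j+1}-z_j=1+O(j^{-\gamma_0}).$$
For functions on $\mathbb R$, put
$$Q(\Phi)=\int|z|^s(\Phi'^2+k^2\Phi^2),\qquad Q^*(\Phi)=\int|z|^s\Phi'^2+k^2\sum_jw_j\rho_j\Phi(z_j)^2 .$$
By the choice of the $z_j$, we have $\rho_n/g^s_n=\min\{Q^*(\Phi):\Phi(z_n)=1\}$. We claim that, for small $k$,
$$|Q^*-Q|\le Ck^{\gamma_0/2}\,Q.\tag{A.1}$$

Since $|z|^{-s}$ is locally integrable, scaling gives, for any fixed $C_1$,
$$\Phi(z)^2\le Ck^{s-1}Q(\Phi)\qquad(|z|\le C_1/k).\tag{A.2}$$
Let $M=\lceil k^{-1/2}\rceil$. By (A.2), the zero order terms of both forms on $|z|\le z_M$ are at most $C(kM)^{1+s}Q$. On a cell $[z_j,z_{j+1}]$ with $j\ge M$, we have $\int z^s=\rho_j(1+O(M^{-\gamma_0}))$, and the oscillation of $\Phi^2$ is at most $2\int|\Phi\Phi'|$. These cells and their reflections contribute at most $C(M^{-\gamma_0}+k)Q$ to the difference. This proves (A.1).

Together, (A.1) and (A.2) give (5.5) for small $k$. For the other $k$ it follows from $g_n^s\le1/(Ew_n)$.

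Next let $\alpha=(1-s)/2$ and $F(x)=x(I_{-\alpha}(x)+I_\alpha(x))K_\alpha(x)$. The Green function of $Q$ is given by (6.5) with $\mu=\alpha$. So, for large $n$ and small $k$,
$$2k\,g_n^s=\big(1+O(k^{\gamma_0/2}+n^{-\gamma_0})\big)F(kz_n).\tag{A.3}$$
With $f=I_{-\alpha}+I_\alpha$, Bessel's equation gives
$$2F=\big[(x^2+\alpha^2)fK_\alpha-x^2f'K_\alpha'\big]' .$$
Since $K_\alpha$ is a multiple of $I_{-\alpha}-I_\alpha$, the mixed terms in the bracket cancel, and the bracket is $O(x^{2-2\alpha})$ at $0$. At infinity it equals $2x+O(1/x)$, by the standard expansions. Thus
$$\int_0^xF=x+O(1/x).\tag{A.4}$$

Put $\gamma=\gamma_0/8$ and split $\int(g_n^s-\frac1{2\sinh\theta})\,d\nu$ at $k_*=n^{-1+\gamma}$. The part $k>k_*$ is $O(n^{-2}/k_*)$ by Lemma 3.2(3). For $k<k_*$ we have $d\nu=(1+O(k^2))\,k\,dk/2\pi$. By (A.3) and (A.4), this part is
$$O\big(n^{-2}/k_*+k_*(k_*^{\gamma_0/2}+n^{-\gamma_0})\big)=O(n^{-1-\gamma}).$$
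This proves (5.7) for $L=\infty$, bounded $n$ being covered by (5.5).

For finite $L$, the function $(g^s-g^{s,L})(j,n)/\sqrt{\rho_j\rho_n}$ is nonnegative and solves the homogeneous weighted equation for $|j|<L$. So it is bounded by its values at $j=\pm L$. Lemma 3.2(4), applied in both channels, gives
$$g^s(\pm L,n)\le Ce^{-L\theta/2}\sqrt{\rho_n/\rho_L}\;g_L^s .$$
This proves (5.6). By (5.5) and Lemma 3.2(3), $\int e^{-L\theta/2}g_L^s\,d\nu\le C/L$. Hence
$$0\le\mathcal M[\omega^s](n)-\mathcal M_L[\omega^s](n)\le Cn^{-1}(n/L)^{1+s},$$
and (5.7) follows. ∎

## Appendix B. Green function estimates

We remove the potential by the ground state representation and then use the parabolic Harnack inequality for the weighted form. This is a known scheme for Hardy potentials; see [AMPP, Section 4] for the nonlocal case.

We need Delmotte's theorem [De]. Consider a weighted graph whose one-step transition probabilities, including those along loops, are bounded below. If it satisfies volume doubling and the scale invariant Poincaré inequality, then its heat kernel has two-sided Gaussian bounds. Summing in time, its Green function satisfies
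$$\mathcal G(x,y)\asymp\sum_{t\ge1+d(x,y)}\frac t{\operatorname{Vol}B(x,t)}.\tag{B.1}$$

**Lemma B.1.** *Let either $D=\mathbb Z^3$ and $|s|<1$, or $D=\{x_3\ge i\}$ with $i\in\{0,1\}$ and $s\ge0$. Suppose that $H|_D\,h=0$ and $h(x)\asymp\langle x_3\rangle^{s/2}$. Then $G^D\asymp\Gamma_{s/2}$.*

*Proof.* By Lemma 2.2, $G^D(x,y)=h(x)h(y)\mathcal G(x,y)$, where $\mathcal G$ belongs to a network with conductances comparable to $\langle x_3\rangle^s$. Adding loops of the same size does not change $\mathcal G$. We have $\operatorname{Vol}B(x,t)\asymp t^3(t+\langle x_3\rangle)^s$, which is doubling.

It suffices to check the Poincaré inequality on cubes and, by tensorization, on intervals of length $t$. For $|s|<1$ it follows from Cauchy–Schwarz and $(\sum\omega^s_n)(\sum1/\omega^s_n)\le Ct^2$. On a half line with $s\ge0$ the weight is nondecreasing. If $m$ is the right endpoint of the interval, then
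$$\sum_n\omega_n^s(f_n-f_m)^2\le t\sum_n\omega_n^s\sum_{n\le j<m}(f_{j+1}-f_j)^2\le t^2\sum_j\omega_j^s(f_{j+1}-f_j)^2 .$$
Now (B.1) gives $\mathcal G(x,y)\asymp r^{-1}(r+\langle x_3\rangle)^{-s}$. Since $r+\langle x_3\rangle\asymp r+\langle y_3\rangle$, the lemma follows. ∎
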